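\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\Rm}{Rm}\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}\newcommand{\Sc}{\mathcal S}\newcommand{\del}{\partial}
\newcommand{\ls}{\lesssim}\newcommand{\gs}{\gtrsim}\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Scalar curvature controls the harmonic--Ricci flow on 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The harmonic--Ricci flow couples the Ricci flow of a metric to the harmonic map flow into a fixed target. We prove that on a closed 4-manifold it continues past every finite time up to which the scalar curvature is bounded above. The target and the coupling constant are arbitrary. When the map is constant this is a recent theorem of OpenAI, and our proof uses their static inequality for trees of Ricci-flat spaces. As an application, a class of torus-invariant Ricci flows, in every dimension greater than four, extends as long as the scalar curvature is bounded.
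\end{abstract}

\section{Introduction}

Let $M$ be a closed manifold, $(Y,\gamma)$ a closed Riemannian manifold and $\alpha>0$ a constant. A \emph{harmonic--Ricci flow} is a path of metrics $g(t)$ on $M$ and maps $\phi(t)\colon M\to Y$ with
\begin{equation}\label{flow}
\del_tg=-2\Ric+2\alpha\,\phi^*\gamma,\qquad \del_t\phi=\tau,
\end{equation}
where $\tau$ is the tension field of $\phi$. The system was introduced by List \cite{List} for real-valued $\phi$ and by M\"uller \cite{Muller} in general. It also describes Ricci flows with torus symmetry \cite{Lott}. This article concerns the following instance of the extension problem surveyed in \cite{LL}.

\begin{question}\label{question}
Does a solution of \eqref{flow} extend for as long as its scalar curvature is bounded?
\end{question}

We first recall what is known. M\"uller showed that a bound on the full curvature tensor suffices. Cheng--Zhu \cite{CZ} weakened this to a bound on the Ricci curvature, as \v Se\v sum \cite{Sesum} had done for Ricci flow. Y.~Li \cite{Li1,Li2} studied Question~\ref{question} itself, obtaining criteria that also involve the Weyl tensor, and integral curvature bounds in dimension four.

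For Ricci flow in dimension four, Bamler--Zhang \cite{BZ} and Simon \cite{Simon1,Simon2} proved that a scalar curvature bound allows at worst orbifold singularities. In September 2026, OpenAI showed that these do not occur \cite{OA1,OA2}, and that the corresponding statement is false in high dimensions \cite{OA3}. Our main result answers Question~\ref{question} in dimension four.

\begin{theorem}\label{main}
Let $(g(t),\phi(t))$, $t\in[0,T)$, be a harmonic--Ricci flow on a closed 4-manifold, with $T<\infty$. If the scalar curvature $R$ of $g(t)$ is bounded above on $M\times[0,T)$, then the flow extends smoothly beyond $T$.
\end{theorem}

Open targets are also covered, provided the image of $\phi$ stays in a compact set, since a neighbourhood of that set embeds isometrically in a closed manifold. This is automatic for List's flow. We give two consequences.

\begin{corollary}\label{corS}
If the sectional curvature of $Y$ is at most $\alpha/4$, it suffices in Theorem~\ref{main} to bound $S=R-\alpha|d\phi|^2$ from above.
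\end{corollary}

\begin{corollary}\label{corT}
Let $M$ be a closed 4-manifold. A Ricci flow on $M\times\mathbb T^k$ starting from $g+G_{ij}(x)\,d\theta^id\theta^j$, with $\det G=1$, extends for as long as its scalar curvature is bounded.
\end{corollary}

Here is an outline of the proof. If the flow does not extend, then trees of Ricci-flat ALE spaces bubble off, and the size of the largest bubble tends to zero. Shrinking it by a fixed factor costs a definite amount of $\iint|\Ric|^2$. We cut each bubble out along its neck and complete it to an ALE manifold. Up to controlled errors, the renormalised Einstein--Hilbert functional $E$ of the completion increases at the rate $\int|\Ric|^2$. The static inequality of \cite{OA2} says that $E$ is too small for this to be possible.

This strategy is that of \cite{OA1}. We also take from there the use of a maximal function in time, and of the Bianchi identity to remove the critical mode on a neck. The static inequality, stated as Theorem~\ref{static} below, is quoted without proof. Since it concerns single metrics, it applies to any flow. The dynamic estimates of \cite{OA1} are specific to Ricci flow, and we prove the versions that we need.

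The forcing term $\phi^*\gamma$ is bounded, but this is not enough for the argument. A neck contains arbitrarily many dyadic scales, and the errors must be summable over all of them. The key point is that the group of a neck fixes no non-zero covector. This forces $d\phi$ to decay geometrically into the neck, which in turn gives a summable bound for $\nabla\Ric$. Our treatment of the completion also differs from \cite{OA1}, where it is an analytic function of the metric on a fixed collar. We show instead that any two completions have the same value of $E$ up to a quadratic error, so they can be chosen independently at discrete times.

The paper is arranged as follows. \S\ref{local} contains the local estimates and the $L^2$ curvature bound. \S\ref{small} describes the geometry at small scales. \S\ref{decay} proves the decay estimates on necks, and \S\ref{completions} constructs and compares completions. The results above are proved in \S\ref{proof}.

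\section{Local estimates}\label{local}

From now on $\dim M=4$, $T<\infty$ and $R$ is bounded above. Rescaling $\gamma$, we take $\alpha=1$. We write $A\ls B$ for $A\leq CB$, where $C$ may depend on the flow and on the number of derivatives involved. Only late times and small scales will matter. The arguments of this section adapt those of \cite{BZ,Simon1,Li1} and \cite[\S3]{OA1}.

\subsection{Evolution equations}

Put $P=\phi^*\gamma$, $\Sc=\Ric-P$ and $S=\tr\Sc$, so that $\del_tg=-2\Sc$. Let $\beta=\operatorname{div}-\frac12d\tr$ be the Bianchi operator and $\Delta_L$ the Lichnerowicz Laplacian. From \cite{Muller} we have
\begin{gather}
(\del_t-\Delta)S=2|\Sc|^2+2|\tau|^2,\label{eqS}\\
(\del_t-\Delta_L)\Sc=2\langle\tau,\nabla d\phi\rangle,\qquad \beta\Sc=-\langle\tau,d\phi\rangle,\label{eqSc}\\
(\nabla_t-\Delta)d\phi=\Ric*d\phi+\Rm^Y*\,d\phi*d\phi*d\phi,\label{eqphi}\\
(\del_t-\Delta)|d\phi|^2=-2|\nabla d\phi|^2-2|P|^2+2\textstyle\sum\langle\Rm^Y(\phi_i,\phi_j)\phi_j,\phi_i\rangle.\label{bochner}
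\end{gather}
By \eqref{eqS}, $S$ is bounded below. Since $|d\phi|^2=R-S$, all of $R$, $S$ and $|d\phi|$ are bounded. In particular the volume forms at different times are uniformly comparable.

A solution $U$ of the heat equation satisfies
\begin{equation}\label{gradU}
(\del_t-\Delta)|\nabla U|^2=-2|\nabla^2U|^2-2P(\nabla U,\nabla U)\leq-2|\nabla^2U|^2.
\end{equation}

\subsection{Volumes and distances}

\begin{lemma}\label{volume}
For small $r$ we have $r^4\ls\vol B_t(x,r)\ls r^4$.
\end{lemma}

\begin{proof}
Let $h$ be backward time and $u=(4\pi h)^{-2}e^{-f}$ a conjugate heat density. The entropy $\mathcal W=\int(h(S+|\nabla f|^2)+f-4)u$ is non-decreasing in $t$ \cite{Muller}. As $S$ is bounded, this gives a logarithmic Sobolev inequality at scales $\leq1$, uniformly in $t$. The lower volume bound follows as in \cite{Perelman}. Nash's argument, applied to the heat equation and its adjoint, gives the kernel bound $K(x,t;y,t-h)\ls h^{-2}$.

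For the upper bound we follow \cite{Zhang}. Take $u=K(x,t;\cdot,t-h)$. Then $\mathcal W\leq0$, and $\mathcal W$ is the $h$-derivative of $h(\int fu-2)$, so $\int fu\leq2$. Hence there is a point $y$ with $K(x,t;y,t-h)\gs h^{-2}$. The function $V=K(\cdot,\cdot;y,t-h)$ is $\ls h^{-2}$ on $[t-h/2,t]$, so \eqref{gradU} gives $|\nabla V|\ls h^{-5/2}$ at time $t$. Thus $V\gs h^{-2}$ on $B_t(x,c\sqrt h)$. Since $\int V\ls1$, the result follows.
\end{proof}

\begin{lemma}\label{heat}
Let $U$ solve the heat equation with $U(s)=d_s(x,\cdot)$, and let $h=t-s$ be small and positive. Then $|\nabla U|\leq1$ and $|\del_tU|\ls h^{-1/2}$. Moreover
\[
d_s(x,y)\leq d_t(x,y)+C\sqrt h,\qquad d_s(x,y)\ls\sqrt h\ \Longrightarrow\ d_t(x,y)\ls\sqrt h.
\]
\end{lemma}

\begin{proof}
By approximation we may treat $U(s)$ as smooth. The gradient bound follows from \eqref{gradU}. We have
\[
(\del_t-\Delta)\Delta U=2\langle\Sc,\nabla^2U\rangle+2\langle\beta\Sc,\nabla U\rangle .
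\]
By \eqref{eqS} and \eqref{eqSc}, the function $Q=\pm\sqrt h\,\Delta U+|\nabla U|^2-hS$ therefore satisfies
\[
(\del_t-\Delta)Q\leq\frac{|\Delta U|}{2\sqrt h}-\frac14|\Delta U|^2+C.
\]
The right-hand side is negative where $Q$ is large. So $Q$ is bounded above, which bounds $\del_tU=\Delta U$. Integrating, $|U(y,t)-d_s(x,y)|\ls\sqrt h$, and the first distance inequality follows because $U(t)$ is 1-Lipschitz.

For the second, join $x$ to $y$ by a $g(s)$-geodesic. If $d_t(x,y)\geq 2n\sqrt h$, there are $n$ disjoint $g(t)$-balls of radius $\sqrt h$ centred on this path. By the first inequality they all lie in $B_s(x,C\sqrt h)$, so Lemma~\ref{volume} bounds $n$.
\end{proof}

\subsection{The curvature scale}

For a small constant $l_0$, define
\[
l(x,t)=\sup\{r\leq l_0:|\Rm|\leq r^{-2}\text{ on }B_t(x,r)\}.
\]
This function is continuous, and 1-Lipschitz in $x$.

\begin{proposition}\label{regularity}
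If $l_0$ is small enough, the following hold with $r=l(x,t)$.
\begin{enumerate}
\item $r\ls l(x,t')\ls r$ whenever $|t'-t|\leq cr^2$.
\item At $(x,t)$ we have $|\nabla^k\Rm|\ls r^{-2-k}$, $|\nabla^kd\phi|\ls r^{-k}$ and $|\nabla^k\Ric|\ls r^{-1-k}$.
\item At $(x,t)$, and equally with $\Sc$ in place of $\Ric$ on the left,
\begin{equation}\label{meanvalue}
r^{2+k}|\nabla^k\Ric|\ls r^2+\Big(r^{-2}\int_{t-r^2}^t\int_{\{l\leq Cr\}}|\Ric|^2\Big)^{1/2}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We bootstrap the inequality
\begin{equation}\label{boot}
|\del_t\Rm|+C|\Sc||\Rm|\leq Al^{-3},
\end{equation}
whose left-hand side bounds $|\del_t|\Rm||$. It holds on $[0,T/2]$ if $l_0$ is small. Suppose that it holds up to time $t$.

Put $h=c_0r^2$ with $c_0$ small, and let $U$ be as in Lemma~\ref{heat} with $s=t-2h$. On $[t-h,t+h]$ we have $|\del_tU|\leq C_1/\sqrt h$ and $|U(x,\cdot)|\leq C_1\sqrt h$. Define
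\[
\chi=\big(10C_1\sqrt h-U-2C_1|t'-t|/\sqrt h\big)_+ .
\]
This is 1-Lipschitz in space. Where it is positive, it decreases at a rate of at least $C_1/\sqrt h$ as $t'$ moves away from $t$. By Lemma~\ref{heat}, at time $t$ it is supported in $B_t(x,r)$, and there $\chi^2|\Rm|\leq1$.

Going backwards from $t$, suppose $\max\chi^2|\Rm|$ first reaches $2$ at a point $y$. Then $|\Rm|\leq8\chi(y)^{-2}$ on $B(y,\chi(y)/2)$, so $l(y)\geq\chi(y)/3$. The backward time derivative of $\chi^2|\Rm|$ at $y$ is thus at most $(-4C_1/\sqrt h+27A)/\chi(y)$. This is negative if $Al_0$ is small, a contradiction. Hence $|\Rm|\ls r^{-2}$ on a backward parabolic ball of size $cr$ about $(x,t)$, with constants independent of $A$.

On this ball, the interior estimates of \cite{Muller} bound the derivatives of $\Rm$. The linear system \eqref{eqphi} then bounds those of $d\phi$. Testing \eqref{eqS} against a cut-off function gives $\iint|\Sc|^2\ls r^4$ on a smaller ball. The source term in \eqref{eqSc} is $O(r^{-2})$, with the corresponding derivative bounds. So interior estimates bound $r^{2+k}|\nabla^k\Sc|$ by a multiple of $r^2+(r^{-2}\iint|\Sc|^2)^{1/2}\ls r$. This proves part 2, and \eqref{boot} with a constant $A_0$ independent of $A$. Choosing $A>A_0$, and then $l_0$, closes the bootstrap.

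The same function $\chi$ now works forwards in time, giving the lower bound in part 1. The upper bound follows by exchanging $t$ and $t'$. Part 3 is then the interior estimate just used.
\end{proof}

\subsection{The $L^2$-norm of curvature}

\begin{proposition}\label{energy}
We have $\int_M|\Rm|^2\ls1$. For $r\leq l_0$, the set $\{l<r\}$ is covered by a bounded number of balls of radius $Cr$. Consequently
\begin{equation}\label{Ricint}
\int_{\{l\leq r\}}|\Ric|^2\ls r^2,\qquad\int_{B(x,r)}|\Ric|^3\ls r .
\end{equation}
\end{proposition}

\begin{proof}
Following Simon \cite{Simon1}, put $F=|\Sc|^2/(S+C_0)$, where $S+C_0\geq1$. The gradient terms in the evolution of $F$ combine into a negative square. So \eqref{eqS} and \eqref{eqSc} give
\begin{align*}
(\del_t-\Delta)F&\leq C(|\Rm|+1)|\Sc|^2+C|\Sc||\tau||\nabla d\phi|-c|\Sc|^4-c|\Sc|^2|\tau|^2\\
&\ls|\Rm|^2+|\nabla d\phi|^2+1 .
\end{align*}
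By \eqref{bochner}, $\int_0^T\!\int|\nabla d\phi|^2<\infty$. By Chern--Gauss--Bonnet, $\int|\Rm|^2\ls1+\int F$. Gronwall's inequality gives the first claim.

If $l(x)<l_0$, there is a point $y$ within distance $l(x)$ of $x$ at which $|\Rm|=l(x)^{-2}$. If $l(y)<l(x)/2$, repeat with $y$ in place of $x$. We arrive at a point within $2l(x)$ of $x$ at which $|\Rm|\gs l^{-2}$. By Proposition~\ref{regularity} and Lemma~\ref{volume}, the ball $B(x,3l(x))$ therefore carries a definite amount of $\int|\Rm|^2$. This gives the covering. Hence $\vol\{l<r\}\ls r^4$, and \eqref{Ricint} follows from $|\Ric|\ls l^{-1}$.
\end{proof}

\section{Geometry at small scales}\label{small}

Throughout, $\Gamma$ denotes a finite subgroup of $\mathrm{SO}(4)$ acting freely on $S^3$. When $\Gamma\neq1$, it fixes no non-zero vector. The Euclidean metric is written $\delta$.

\subsection{Limits}

\begin{proposition}\label{limits}
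Let $t_i\to T$ and $h_i\to0$. A subsequence of $(M,h_i^{-2}g(t_i),x_i)$ converges to a complete Ricci-flat orbifold $X$ with finitely many singular points. These are exactly the points where $l/h_i\to0$, and the convergence is smooth elsewhere. If an open subset of $X$ is flat, then $X=\R^4/\Gamma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{volume} there is a Gromov--Hausdorff limit. By Propositions~\ref{regularity} and~\ref{energy}, the convergence is smooth away from a finite set where $l/h_i\to0$, and the limit is Ricci-flat with curvature in $L^2$. Let $p$ be an exceptional point. The energy of small punctured balls about $p$ tends to zero. Since every ball $B(x,3l(x))$ carries definite energy, the curvature scale near $p$ is comparable to the distance from $p$. So tangent cones at $p$ are flat away from the vertex.

By \eqref{Ricint}, the scale-invariant $L^3$-norm of $\Ric$ tends to zero. We may therefore use volume comparison, the splitting theorem, and the fact that tangent cones are metric cones, in their versions for non-collapsed manifolds with integral Ricci bounds \cite{PW1,PW2,TZ}. The link of a tangent cone at $p$ is connected, because otherwise the cone would contain a line without splitting. So the cone is $\R^4/\Gamma$.

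Suppose $\Gamma=1$. By volume comparison, the blow-up at the minimum of $l$ near $p$ has the volume of Euclidean space, and so is flat. This is absurd, as it is smooth with finite curvature scale. Thus $\Gamma\neq1$, and $p$ is an orbifold point by \cite{BKN}.

The regular part of $X$ is connected and real analytic. If it is flat somewhere, then $X$ is a complete flat orbifold with Euclidean volume growth, hence a finite quotient of $\R^4$.
\end{proof}

\subsection{Necks}

\begin{definition}
We call $(x,t)$ an \emph{$\eps$-neck point} if $r=l(x,t)\leq\eps^4$ and the following holds. For some $\Gamma\neq1$, the point $x$ lies in a chart $\{\eps\leq|y|\leq\eps^{-1}\}/\Gamma$ in which $r^{-2}g(t)$ is $\eps$-close to $\delta$ in scale-invariant $C^{1/\eps}$, and $l=(1\pm\eps)r|y|$. Moreover, the inner boundary encloses a region of diameter at most $10\eps r$.
\end{definition}

Write $e(x,t)=\int_{B_t(x,l(x,t)/2)}|\Rm|^2$.

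\begin{lemma}\label{recognise}
For every $\eps>0$ there is $\eta>0$ with the following properties.
\begin{enumerate}
\item If $l(x,t)\leq\eta$ and $e(x,t)\leq\eta$, then $(x,t)$ is an $\eps$-neck point.
\item Let $r\leq\eta$, and suppose that on an open set $r^{-2}g(t)$ is $\eta$-close in $C^2$ to the shell $\{\frac12<|y|<2\}/\Gamma$, with $\Gamma\neq1$. Then all points of this set are $\eps$-neck points, and $l=(1\pm\eps)r|y|$ on it.
\item If the set is $\eta/2$-close at time $t_0$, then it is $\eta$-close for $|t-t_0|\leq c\eta r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the first two parts by contradiction, using Proposition~\ref{limits}. In both cases the limit contains a flat open set, so it is $\R^4/\Gamma'$. In part 1, $\Gamma'\neq1$ because the curvature scale is finite. In part 2, the embedding of the shell lifts to an isometry of $\R^4$ conjugating $\Gamma$ into $\Gamma'$, so it takes the centre of the shell to the vertex. Part 3 follows from part 2 and $|\nabla^k\Sc|\ls l^{-1-k}$ by continuity.
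\end{proof}

Suppose that, moving inwards from an $\eps$-neck point with $l=r_2$, we meet only $\eps$-neck points until $l=r_1$. We call the annulus so obtained a \emph{neck with radii $r_1<r_2$}. Put $\kappa=l^2|\Rm|+l^3|\nabla\Rm|$.

\begin{lemma}\label{neck}
If $\eps$ is small, then on any neck
\[
\kappa\ls\eps\big((r_1/l)^{1/4}+(l/r_2)^{1/4}\big).
\]
There are coordinates on the neck, modulo $\Gamma$, in which $l\approx|x|$ and $g-\delta$ obeys the same bound. Both statements hold with any fixed number of scale-invariant derivatives.
\end{lemma}

\begin{proof}
This is Bando's neck theorem \cite{Bando} with an error term. We have $\Delta\Rm=\Rm*\Rm+\nabla^2\Ric$ and $l^4|\nabla^2\Ric|\ls l$. Suppose the estimate fails along a sequence with $\eps\to0$. Rescale at a point where the ratio of the two sides is largest, and divide $\Rm$ by the value of $\kappa$ there. These points move away from both ends of the neck, and $l/\kappa\to0$ at them.

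The limit is a non-zero harmonic tensor on $\R^4\setminus0$, of size $O(|x|^{-2}(|x|^{1/4}+|x|^{-1/4}))$. It therefore equals $A/|x|^2$ for a constant tensor $A$. The second Bianchi identity gives $x\wedge A=0$ for all $x$, so $A=0$, a contradiction. Higher derivatives follow by interior estimates.

The coordinates are constructed as in \cite{BKN,Bando}. The universal cover of each dyadic shell is simply connected, so it has a coframe which is parallel up to an error of the size of the curvature. Integrating the coframe and averaging over $\Gamma$ gives an equivariant chart with that error. Neighbouring charts differ by an orthogonal map up to the same error, and we interpolate between them.
\end{proof}

We fix $\eps$ small enough for this lemma and for \S\ref{decay}, and take $\eta$ from Lemma~\ref{recognise}.

\begin{lemma}\label{rstar}
There are $K$ and $r_*\leq\eta$ such that $e(x,t)<\eta$ whenever $K\sqrt{T-t}\leq l(x,t)\leq r_*$.
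\end{lemma}

\begin{proof}
Otherwise there are points $(x_i,t_i)$ with $e\geq\eta$, whose scales satisfy $l_i\to0$ and $l_i^2/(T-t_i)\to\infty$. By Proposition~\ref{regularity}, each set $B_{t_i}(x_i,l_i/2)$ keeps $l\approx l_i$, and energy at least $\eta/2$, up to time $T$. Pass to a subsequence with $l_{i+1}\ll l_i$. The sets are then disjoint, contradicting Proposition~\ref{energy}.
\end{proof}

\subsection{Trees and the static inequality}

Let $G$ be a metric with one ALE end, on which $G-\delta=O(r^{-q})$ for some $q>1$. Define
\[
E(G)=\lim_{\rho\to\infty}\Big(\int_{r<\rho}R-\int_{r=\rho}(\del_jG_{ij}-\del_iG_{jj})n_i\Big);
\]
compare \cite{DO}. By \cite[\S2]{OA1}, $E$ scales like an area. It is unchanged by rotations of the coordinates, and by diffeomorphisms isotopic to the identity with displacement $O(r^{1-q})$. Its first variation is
\begin{equation}\label{variation}
dE_G(\dot G)=\int\langle\tfrac12RG-\Ric,\dot G\rangle .
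\end{equation}

A \emph{Ricci-flat tree} is a finite rooted tree with a Ricci-flat 4-manifold $(V_v,h_v)$ at each vertex. Each $V_v$ is compact apart from one exterior end and one puncture for each child, all with Euclidean coordinates modulo some $\Gamma$. An edge joins a puncture of the parent to the exterior end of the child, and these have the same non-trivial group. Put $\xi=\log r$ on exterior ends and $\xi=-\log r$ on punctures. We require $h_v-\delta=O(e^{-\mu\xi})$ on joined ends, for some $\mu>0$, and $h_v-\delta=O(r^{-q})$ with $q>1$ on the exterior end of the root.

Given lengths $L_e$, truncate the joined ends at $\xi=L_e$ and glue them by $x_{\rm parent}=e^{-2L_e}x_{\rm child}$. The root has scale 1, and a child has $e^{-2L_e}$ times the scale of its parent. Let $\rho$ be the resulting radius on the ends, and the scale of the vertex on the compact parts.

\begin{theorem}[OpenAI {\cite[Theorem 2.2]{OA2}, as stated in \cite[\S2]{OA1}}]\label{static}
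Fix a Ricci-flat tree. Let $G_i$ be metrics on the glued manifolds, with every $L_e\to\infty$. Suppose that, in the units of each vertex, $G_i\to h_v$ on compact sets, and that $G_i$ satisfies the end estimates above uniformly, with twenty derivatives. Let $m_i\to0$. Suppose that $\rho^2\Ric(G_i)$, with ten derivatives at scale $\rho$, is
\begin{itemize}
\item $O(m_ie^{-\mu\xi})$ on the joined ends,
\item $O(m_ir^{-q})$ on the exterior end of the root,
\item $O(m_i)$ on the compact parts.
\end{itemize}
Then $E(G_i)=o(m_i)$.
\end{theorem}

Trees arise from the flow in the usual way \cite{Bando}. Let $p$ be a singular point of a limit at scale $h_i$. Near $p$ we have $e<\eta$, so the slices contain necks of outer radius $r_2=ch_i$ about $p$. Follow such a neck inwards to the first point with $e\geq\eta$. One exists, because a local minimum of $l$ is not a neck point. Its scale $r_1$ satisfies $r_1/h_i\to0$.

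The limit at scale $r_1$ is the child at $p$, and we repeat the process at its singular points. Different children carry disjoint amounts $\eta$ of energy, so the process stops. After passing to a subsequence, the tree is fixed. The coordinates of Lemma~\ref{neck}, cut at radius $\sqrt{r_1h_i}$, give the required estimates on the joined ends.

\section{Decay along necks}\label{decay}

Write
\[
u=|d\phi|,\qquad z=l^2|\Sc|,\qquad v=l^3|\nabla\Sc| .
\]

\subsection{A Liouville argument}

Let $(x,t)$ be an $\eps$-neck point with $l=r$. Let $Q$ be the product of the shell $\eps^{1/2}\leq|y|\leq\eps^{-1/2}$ with the interval $[t-r^2/\eps,t]$. By Lemma~\ref{recognise}, the metric is almost static on $Q$ and $l\approx r|y|$ there. At $(y,t')\in Q$, put $\lambda=|y|$, $\sigma=(t-t')/r^2$ and
\[
w_0=\lambda^{-1}(1+\lambda^2+\sigma)^{3/4},\qquad w=\lambda^{-3/2}(1+\lambda^2+\sigma)^2 .
\]

\begin{lemma}\label{liouville}
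Let $\theta>0$. If $\eps$ is small enough, then at every $\eps$-neck point
\[
u\leq\theta\sup_Q\frac u{w_0},\qquad v\leq\theta\sup_Q\frac vw+\frac1\eps\sup_Q(\kappa z+l^2u^2).
\]
\end{lemma}

\begin{proof}
Suppose the first inequality fails along a sequence with $\eps\to0$. Rescale, and divide $d\phi$ by $u(x,t)$. The diameter of $\phi(Q)$ tends to zero. So by \eqref{eqphi} the limit is a non-zero $\Gamma$-invariant vector-valued 1-form, which solves the heat equation on $(\R^4\setminus0)\times(-\infty,0]$ and is $O(w_0)$.

The singularity is $O(|x|^{-1})$, hence removable. The average of the form over a parabolic ball of radius $\rho$ is $O(\rho^{1/2})$, so its gradient vanishes. But a constant $\Gamma$-invariant 1-form is zero.

Now suppose the second inequality fails. Differentiating \eqref{eqSc} gives
\begin{equation}\label{gradSc}
(\del_t-\Delta)\nabla\Sc=(\Rm+P)*\nabla\Sc+\nabla\Rm*\Sc+\nabla(\tau*\nabla d\phi).
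\end{equation}
Rescale, and divide $\nabla\Sc$ by $v(x,t)$. The source terms in \eqref{gradSc} tend to zero, as do $\beta\Sc$ and the commutator $\Rm*\Sc$ of two derivatives of $\Sc$. (By \eqref{eqphi}, the derivatives of $d\phi$ are controlled locally by $\sup u$.)

The limit is therefore $\del Z\neq0$, for a $\Gamma$-invariant symmetric 2-tensor $Z$ with $\beta Z=0$ and $|\del Z|\ls\lambda^{-3}w$. After subtracting a function of time, $Z$ solves the heat equation away from the origin.

Near the origin $Z=O(|x|^{-7/2})$, which is integrable. Testing against cut-off functions shows that, as distributions,
\[
(\del_t-\Delta)Z=A(t)\delta_0+B^k(t)\del_k\delta_0,\qquad\beta Z=c(t)\delta_0,
\]
where $\delta_0$ is the Dirac mass. The covector $c$ is $\Gamma$-invariant, hence zero. So $\beta(A\delta_0+B^k\del_k\delta_0)=0$.

Write $\tilde A=A-\frac12(\tr A)\delta$, and define $\tilde B^k$ likewise. Then $\tilde A=0$, while $\tilde B^k_{ij}$ is symmetric in $i,j$ and skew in $j,k$, and so vanishes. Thus $A=B^k=0$, and $Z$ is smooth.

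Finally, on a parabolic ball of radius $\rho$, the tensor $Z$ differs from a constant by $O(\rho^4|x|^{-7/2})$. The average of this is $O(\rho^{1/2})$. Hence $|\del Z|\ls\rho^{-1/2}\to0$, a contradiction.
\end{proof}

We use the lemma as a maximum principle. Each weight $V$ below satisfies $V\leq C_0V(x,t)w$ on $Q$, with an absolute constant $C_0$; the weight for $u$ satisfies this with $w_0$. We fix $\theta=1/(4C_0)$, and then $\eps$. The first term on the right of each inequality can then be absorbed into $\sup v/V$, or into $\sup u/V$.

\subsection{The outer neck}

Let $b>0$ be small, let $N$ be large, and put $d=Nb$. Let $d^2\ll h\leq r_*^2$. Suppose that, for $t\in[t_0-2h,t_0]$, every point with $b\leq l\leq r_*$ is an $\eps$-neck point. Define
\begin{equation}\label{ID}
I(t)=\int_{\{l\leq d\}}|\Ric|^2,\qquad
D(t_0)^2=\frac1{Nd^2}\int_{t_0-2h}^{t_0}\Big(1+\frac{t_0-t}{d^2}\Big)^{-6/5}I(t)\,dt+\frac{d^4}h .
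\end{equation}

\begin{proposition}\label{outer}
For $t\in[t_0-d^2,t_0]$ and each $k\geq1$,
\[
\sup_{d/32\leq l\leq r_*}|\Ric|+\sum_r\ \sup_{r\leq l\leq2r}r^k|\nabla^k\Ric|\ls d^{-2}D(t_0).
\]
The sum is over dyadic $r\in[d/32,r_*]$, and the constant is independent of $N$. On $\{b\leq l\leq d\}$ we have $l^{2+k}|\nabla^k\Ric|\leq C_{N,k}D(t_0)$ for all $k\geq0$.
\end{proposition}

\begin{proof}
Write $s=t_0-t$ and $D=D(t_0)$. We work on the region $b\leq l\leq\sqrt h$, $0\leq s\leq h$. Put
\[
\vartheta=(b/l)^{1/8}+\big((l^2+s)/h\big)^{1/16}.
\]
There is a small constant $\vartheta_0$ such that $Q$ lies in the region wherever $\vartheta\leq\vartheta_0$. Where $\vartheta\geq\vartheta_0$, we have $u\ls\vartheta$ trivially. So the first inequality of Lemma~\ref{liouville} gives
\begin{equation}\label{udecay}
u\ls\vartheta .
\end{equation}
By Lemma~\ref{neck}, we also have $\kappa\ls\vartheta^2$.

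For $v$ we use the weight $V=V_1+V_2+V_3$, where
\[
V_1=D\Big(\frac dl\Big)^{3/2}\Big(1+\frac{l^2+s}{d^2}\Big)^{3/5},\qquad
V_2=l\Big(\frac{l^2+s}h\Big)^{3/4},\qquad
V_3=\frac{l^2\vartheta}{\sqrt h}.
\]
Let $X=\sup v/V$. At $l=\sqrt h$ we have $|\Sc|\ls h^{-1/2}$. Integrating $\nabla\Sc$ inwards along the neck gives
\begin{equation}\label{zbound}
z\ls(1+X)(V_1+V_2+l^2/\sqrt h).
\end{equation}
Hence $\kappa z\ls\vartheta(1+X)V$. By \eqref{udecay}, $l^2u^2\ls V_3$. After decreasing $\vartheta_0$, Lemma~\ref{liouville} therefore gives $v\leq(X/2+C)V$ wherever $\vartheta\leq\vartheta_0$.

Where $\vartheta\geq\vartheta_0$, either $l^2+s\gs h$ or $l\ls b$. In the first case $v\ls l\ls V_2$. In the second, \eqref{meanvalue} and \eqref{ID} give
\[
v\ls N^{3/2}D(1+s/d^2)^{3/5}+b^2\ls V_1+V_3 .
\]
It follows that $X\ls1$.

For $s\ls l^2$ and $l\geq d/32$, we have shown that
\[
l|\nabla\Sc|\ls\frac D{l^2}\Big(\frac dl\Big)^{3/10}+\frac1{\sqrt h}\Big(\Big(\frac bl\Big)^{1/8}+\Big(\frac l{\sqrt h}\Big)^{1/8}\Big).
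\]
Interior estimates for \eqref{gradSc} give the same bound for $l^k|\nabla^k\Sc|$, and \eqref{udecay} gives $l^k|\nabla^kP|\ls\vartheta^2$. The dyadic sum of these bounds is $\ls d^{-2}D$. On $l\geq\sqrt h$ we use $l^k|\nabla^k\Ric|\ls l^{-1}$, whose dyadic sum is $\ls h^{-1/2}\leq d^{-2}D$. The remaining claims follow from \eqref{zbound} and interior estimates.
\end{proof}

\subsection{Inner necks}

\begin{proposition}\label{inner}
In the same setting, suppose that $m\geq b^2$ and that $\int_{t_0-s}^{t_0}I\leq sm^2$ for all $s\leq2h$. Then at time $t_0$ we have $l^{2+k}|\nabla^k\Ric|\ls m$ on $\{l\leq b\}$. On any neck with radii $r_1<r_2\leq b$,
\[
l^{2+k}|\nabla^k\Ric|\ls m\big((r_1/l)^{1/8}+(l/r_2)^{1/8}\big).
\]
\end{proposition}

\begin{proof}
Write $s=t_0-t$. By \eqref{meanvalue}, for $l\ls b$ and $s\leq h$,
\begin{equation}\label{maximal}
l^{2+k}\big(|\nabla^k\Sc|+|\nabla^k\Ric|\big)\ls m(1+s/l^2)^{1/2}.
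\end{equation}
This gives the first claim. For the second, use the coordinates of Lemma~\ref{neck} at time $t_0$, with radius $r=|x|$, and put
\[
\vartheta=\Big(\frac{r_1}r\Big)^{1/8}+\Big(\frac{r^2+s}{rr_2}\Big)^{1/8},\qquad V=m(1+s/r^2)^{1/2}\vartheta .
\]
Consider the region where $\vartheta$ is less than a small constant. There $s\leq rr_2$. So by Lemma~\ref{recognise} the region consists of $\eps$-neck points with $l\approx r$, and $\kappa\ls\vartheta$ on it.

By \eqref{maximal}, we have $\kappa z\ls V$, and also $v\ls V$ wherever $\vartheta$ is bounded below. Moreover $l^2u^2\ls r^2\ls V$. Lemma~\ref{liouville} now gives $v\ls V$ throughout. Integrating $\nabla\Sc$ inwards from $r_2$, we find $z\ls m\vartheta$ for $s\ls r^2$. Interior estimates give the derivatives, and $P$ contributes only $O(r^2)$.
\end{proof}

\section{Completing a neck}\label{completions}

This section concerns a single metric. All tensors on $\R^4$ are $\Gamma$-invariant, with $\Gamma\neq1$. For dyadic $r\geq1$, let $|f|_r$ be the scale-invariant $C^{k,1/2}$-norm of $f$ on $\{r/2\leq|x|\leq2r\}$. For $r=1$ we take instead the part of $\{|x|\leq2\}$ on which $f$ is defined. The arguments lose a bounded number of derivatives, and our data are controlled to every order, so we fix $k$ large and suppress it.

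Let $g$ be a metric on a compact region with collar $\{\frac1{16}\leq|x|\leq1\}/\Gamma$. Fix small constants $\delta_0\ll\delta_1$.

\begin{definition}
A \emph{completion of error $D\leq\delta_1$} is a metric $G$ on $\{|x|\geq\frac1{16}\}$ such that
\begin{itemize}
\item $G=g$ for $|x|\leq\frac12$;
\item $\sum_r|G-\delta|_r\leq\delta_1$, and $|G-\delta|_r=O(r^{-3/2})$ as $r\to\infty$;
\item $|\Ric(G)|_r\leq Dr^{-7/2}$ for $|x|\geq\frac18$.
\end{itemize}
Attaching $G$ to the interior gives an ALE manifold, so $E(G)$ is defined.
\end{definition}

\subsection{Existence}

\begin{proposition}\label{exist}
Let $L\gg1$ and $D=\delta_0L^{-2}$. Suppose that the collar extends to $|x|\leq2L$, and that on it
\[
|g-\delta|_r\leq\epsilon(r):=\delta_0\big(r^{-1/4}+(r/L)^{1/4}\big),\qquad
\sup|\Ric|+\sum_r|r\del\Ric|_r\leq D .
\]
Then there is a completion of error $CD$ which equals $g$ for $|x|\leq1$. It satisfies $\sum_r|G-\delta|_r\ls\delta_0$.
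\end{proposition}

\begin{proof}
Cut off $g-\delta$ in $\frac1{16}\leq|x|\leq\frac18$ and in $L\leq|x|\leq2L$, to obtain a metric $g_1$ on $\R^4$. For symmetric 2-tensors put
\[
\|f\|=\sum_{r\leq L}|r\del f|_r+\sup_{r\geq L}(r/L)^{7/2}|f|_r .
\]
We first define a linear operator. Let $U$ be the decaying solution of $\Delta U=f$, and $U_1$ its first-order Taylor polynomial at the origin.

By summation by parts, $f$ is a sum of pieces $f_r$, each supported in $|x|\leq2r$ and smooth at scale $r$. The sizes of the pieces with $r\leq L$ have sum $\ls\|f\|$, and the others have size $\ls(L/r)^{7/2}\|f\|$. The potential of each piece has Hessian bounded by a multiple of its size. It follows that
\[
|U-U_1|_r\ls r^2\|f\|\quad(r\leq L),\qquad|U|_r\ls L^2(L/r)^{3/2}\|f\|\quad(r\geq L).
\]
The equivariant vector field
\[
V_i=\tfrac12U_{ij}(0)x^j+\tfrac14(\del_kU_{ij}+\del_jU_{ik}-\del_iU_{jk})(0)\,x^jx^k
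\]
satisfies $\mathcal L_V\delta=U_1$. Let $\chi_L$ be a cut-off equal to 1 for $|x|\leq L$ and to 0 for $|x|\geq2L$. Put
\[
H=U-\mathcal L_{\chi_LV}\delta,\qquad W=\beta U .
\]
Invariance gives $W(0)=0$. So for $r\leq L$ we have $|H|_r\ls r^2\|f\|$ and $|W|_r\ls r\|f\|$. For $r\geq L$ they decay like $U$ and $\del U$. The linearisation of $2\Ric$ at $\delta$ takes $H$ to $-f+\mathcal L_W\delta$.

Let $\zeta$ be a cut-off equal to 1 for $|x|\leq1$ and to 0 for $|x|\geq2$. We solve, for $\hat g=g_1+H$, the equation
\begin{equation}\label{reduced}
2\Ric(\hat g)-\mathcal L_W\hat g=2\zeta\Ric(g_1).
\end{equation}
This has the form $f=2(1-\zeta)\Ric(g_1)+\mathcal N(f)$, where $\mathcal N(0)=0$. The first term has norm $\ls D$. For $r\leq 2L$,
\[
|\mathcal N(f)-\mathcal N(f')|_r\ls\big(\epsilon(r)+r^2\|f\|+r^2\|f'\|\big)\|f-f'\| .
\]
For larger $r$ the difference is $\ls L^2(\|f\|+\|f'\|)(L/r)^5\|f-f'\|$. Summing over $r$, we see that $\mathcal N$ has Lipschitz constant $\ls\delta_0$ on a ball of radius $CD$. So \eqref{reduced} has a solution with $\|f\|\ls D$. It is smooth by elliptic regularity, and $\sum_r|\hat g-\delta|_r\ls\delta_0$.

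Apply the Bianchi operator of $\hat g$ to \eqref{reduced}. This gives
\[
\Delta_{\hat g}W+\Ric(\hat g)W=-2\beta_{\hat g}\big(\zeta\Ric(g_1)\big).
\]
The right-hand side is supported in $|x|\leq2$. It is $O(D)$ for three reasons: $\beta_{g_1}\Ric(g_1)=0$; $\Ric(g_1)=O(D)$ on the support of $d\zeta$; and $H=O(D)$ for $|x|\leq2$.

An integrable equivariant vector field has integral zero, so its Newtonian potential has no $|x|^{-2}$ term. Hence, for decaying equivariant fields,
\[
\sup r^{5/2}|W|_r\ls\sup r^{9/2}|\Delta W|_r .
\]
The left-hand side is finite for our $W$, and our operator is within $C\delta_0$ of the flat one. So $|W|_r\ls Dr^{-5/2}$. By \eqref{reduced}, $|\Ric(\hat g)|_r\ls Dr^{-7/2}$ for $|x|\geq\frac18$.

The required completion is $g$ for $|x|\leq1$ and $g_1+(1-\zeta)H$ for $|x|\geq1$.
\end{proof}

\subsection{Comparison}

\begin{proposition}\label{compare}
\begin{enumerate}
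\item The end of a completion has coordinates in which $|G-\delta|_r\ls\delta_1r^{-3/2}$, with a uniform constant.
\item Two completions $G,G'$ of $g$, both of error $D$, satisfy $|E(G)-E(G')|\ls D^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $G$ to $\R^4$ by cutting off $g-\delta$ in $\frac1{16}\leq|x|\leq\frac18$, and extend $G'$ in the same way.

We look for equivariant harmonic coordinates $y=x+p$. The flat equation $\Delta p=F$ has a solution with $p(0)=0$ and $\sup r^{-1}|p|_r\ls\sum r|F|_r$. Since $\sum|G-\delta|_r\leq\delta_1$, iteration solves $\Delta_G(x+p)=0$ with $|p|_r\ls\delta_1r$. At infinity, $p=O(r^{-1/2})$.

In the coordinates $y$ the metric is $\delta+H$, where $|H|_r\ls\delta_1$ and $H=O(r^{-3/2})$. It satisfies
\begin{equation}\label{harmonic}
\Delta H=-2\Ric+H*\del^2H+\del H*\del H .
\end{equation}
The flat Laplacian is invertible at the weight $r^{-3/2}$. Absorbing the quadratic terms gives $|H|_r\ls\delta_1r^{-3/2}$, which proves part 1.

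Do the same for $G'$. On $|y|\leq\frac25$, the map $\Phi=y'\circ y^{-1}$ is an isometry from $\delta+H$ to $\delta+H'$. It fixes the origin and is $C\delta_1$-close to the identity. After rotating $y'$ by an element commuting with $\Gamma$, we may assume that $d\Phi(0)$ is symmetric.

Let $\Theta=\sup r^{3/2}|H-H'|_r$. The isometry condition at the origin gives $|d\Phi(0)-\mathrm{Id}|\ls\Theta$. The transformation law for Christoffel symbols then gives $|\Phi-\mathrm{id}|\ls\Theta$, with derivatives.

On $|y|\leq\frac25$ the two Ricci tensors are related by $\Phi$ and have size $O(\delta_1)$, so they differ by $O(\delta_1\Theta)$. For $|y|\geq\frac14$ both are $O(Dr^{-7/2})$. Subtracting the two copies of \eqref{harmonic} gives $\Theta\ls\delta_1\Theta+D$. Hence $\Theta\ls D$.

Now cut off $\Phi-\mathrm{id}$ in $\frac3{10}\leq|y|\leq\frac25$. This identifies the two ALE manifolds in such a way that the metrics agree inside $|y|=\frac3{10}$ and differ by $O(Dr^{-3/2})$ outside. Along the linear path between them, the Ricci tensor is $O(Dr^{-7/2})$ on the outside. Part 2 follows from \eqref{variation}.
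\end{proof}

The choice of chart on the collar does not matter here. Two charts with the same radial range, in both of which $g$ is $C\delta_0$-close to $\delta$, differ by an orthogonal map up to $O(\delta_0)$. So we may interpolate between them.

\section{The flow extends}\label{proof}

We now prove Theorem~\ref{main}. Suppose that the flow does not extend. Then $\Rm$ is unbounded \cite{Muller}, and Proposition~\ref{regularity} gives $\min l(\cdot,t)\ls\sqrt{T-t}$.

\subsection{The largest bubble}

For $t$ near $T$, define
\[
a(t)=\max\{l(x,t):e(x,t)\geq\eta,\ l(x,t)\leq r_*\}.
\]
A minimum of $l$ is not a neck point, so the set on the right is non-empty. By Lemma~\ref{rstar}, $0<a(t)\ls\sqrt{T-t}$.

Let $\Lambda$ be a large constant and $b_j=\Lambda^{-j}$. Let $t_j$ be the last time at which $a\geq b_j$, and put $\Delta_j=t_{j+1}-t_j$. Then $t_j\to T$. For $t\geq t_j$, every point with $b_j<l\leq r_*$ is an $\eps$-neck point.

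\begin{lemma}\label{motion}
If $\Lambda$ is large enough, then for all large $j$,
\[
\Delta_j\gs b_j,\qquad\Delta_j\int_{t_j-Cb_j^2}^{t_{j+1}}\int_{\{l\leq Cb_j\}}|\Ric|^2\gs b_j^4 .
\]
\end{lemma}

\begin{proof}
At time $t_j$ there is a point with $e\geq\eta$ and $l=a(t_j)\geq b_j$. By Lemma~\ref{neck}, $a(t_j)\ls b_j$. Choose $R_0$ so large that the shell $A$ at radius $R_0b_j$ around this point satisfies the hypothesis of part 3 of Lemma~\ref{recognise}.

By Proposition~\ref{limits}, the limits at scale $b_j$ are nowhere flat. So $\sup_A|\Rm|\geq\eta'b_j^{-2}$ at time $t_j$, for some $\eta'>0$ independent of $j$ and $\Lambda$. Choose $\Lambda$ so large that, by Lemma~\ref{neck}, at time $t_{j+1}$ all points with $l\approx R_0b_j$ have $|\Rm|\leq\eta'b_j^{-2}/4$.

Consider
\[
\int_{t_j}^t\sup_A\sum_{k\leq2}b_j^k|\nabla^k\Sc|\,dt' .
\]
While this is less than a small constant, Lemma~\ref{recognise} gives $l\approx R_0b_j$ on $A$, and $\sup_A|\Rm|\geq\eta'b_j^{-2}/2$. So it reaches that constant before $t_{j+1}$. Up to that moment the integrand is $\ls b_j^{-1}$, which gives the first inequality. The second follows from \eqref{meanvalue} and Cauchy--Schwarz, since $\Delta_j\to0$.
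\end{proof}

\subsection{Choice of times}

There are infinitely many $j$ for which
\begin{equation}\label{goodj}
\Delta_{j-1}\geq\Delta_j\quad\text{and}\quad\Delta_{j+1}\geq\Lambda^{-2}\Delta_j .
\end{equation}
Indeed, the first inequality holds infinitely often because $\Delta_j\to0$. If the second eventually failed whenever the first held, induction would give $\Delta_j\ls\Lambda^{-2j}$, contradicting Lemma~\ref{motion}.

Fix a large $N$, to be chosen at the end, and let $j\to\infty$ through the indices satisfying \eqref{goodj}. Write $\Delta=\Delta_j$, $b=2b_{j-1}$ and $d=Nb$, and define $I$ by \eqref{ID}. Put $\Delta'=\Delta/(4\Lambda^2)$ and
\[
J_s=[\,t_j-(1+s)\Delta',\ t_{j+1}+s\Delta'\,],\qquad0\leq s\leq1 .
\]
These intervals lie in $(t_{j-1},T)$.

Choose $s$ to maximise $(1-s)\int_{J_s}I$. Put $A=\int_{J_s}I$ and $h=(1-s)\Delta'/8$. Enlarging $J_s$ by $4h$ on each side gives $J_{(1+s)/2}$. So maximality and Lemma~\ref{motion} give
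\begin{equation}\label{Ah}
\int_{J_{(1+s)/2}}I\leq2A,\qquad hA\gs b^4 .
\end{equation}
By \eqref{Ricint}, $I\ls d^2$. Hence $A\ls\Delta d^2$, and so $h/d^2\to\infty$. Also $h\leq\Delta\to0$. The results of \S\ref{decay} therefore apply at all times within $h$ of $J_s$. At these times $D\to0$ uniformly.

By the weak-type maximal inequality, we can choose $t_-$ in the interval of length $h$ just before $J_s$, and $t_+$ in the interval of length $h$ just after it, so that
\begin{equation}\label{goodt}
\int_{t_\pm-s'}^{t_\pm}I\leq s'm^2\quad\text{for all }s'\leq2h,\qquad\text{where }m^2=CA/h .
\end{equation}
By \eqref{Ah}, $m\gs b^2/h$. Since $I\ls d^2$, we may replace $m$ by $\min\{m,\,Cd+b^2/h\}$ without affecting either this lower bound or \eqref{goodt}. Then $m\to0$.

\subsection{The functional along the flow}

At each time in $[t_-,t_+]$, the set $\{l\leq d\}$ lies in a bounded number of regions, each enclosed by a neck running out to radius $r_*$. We complete each region, working in units of $d$.

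Apply Proposition~\ref{exist} with $L^2=\delta_0/(CD(t))$. Its Ricci hypothesis is Proposition~\ref{outer}. We have $L\to\infty$, and $Ld\ls h^{1/4}\to0$. So, for $N$ large, its hypothesis on $g-\delta$ follows from Lemma~\ref{neck}.

Let $\mathcal E(t)$ be the sum of $E$ over these completions, in the original units.

\begin{lemma}\label{increase}
With a constant $C$ independent of $N$,
\[
\mathcal E(t_+)-\mathcal E(t_-)\geq A-CN^{-1}A-CN^4\Delta A .
\]
\end{lemma}

\begin{proof}
Divide $[t_-,t_+]$ at times $s_n$ into steps of length between $d^2/2$ and $d^2$, and write $D_n=D(s_n)$. By Lemma~\ref{recognise}, the regions at consecutive times correspond.

Let $G_n$ be one of the completions at time $s_n$. For $t\in[s_n,s_{n+1}]$, put
\[
G(t)=G_n+\chi\,\big(g(t)-g(s_n)\big),
\]
where $\chi=1$ inside $|x|=\frac34$ and $\chi=0$ outside $|x|=1$. By Proposition~\ref{outer}, $G(t)$ is a completion of $g(t)$ of error $\ls D_n+D_{n+1}$.

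Where $\chi=1$, the integrand in \eqref{variation} is
\[
\langle\tfrac12Rg-\Ric,\,-2\Ric+2P\rangle\geq|\Ric|^2-C .
\]
This region has volume $\ls d^4\leq D_n^2$. The transition shell contributes $O(D_n^2+D_{n+1}^2)$, both to \eqref{variation} and to $I$.

At time $s_{n+1}$, Proposition~\ref{compare} lets us replace $G(s_{n+1})$ by $G_{n+1}$, at a cost of $O(d^2(D_n^2+D_{n+1}^2))$. Hence
\[
\mathcal E(s_{n+1})-\mathcal E(s_n)\geq\int_{s_n}^{s_{n+1}}I-Cd^2(D_n^2+D_{n+1}^2).
\]
The kernel in \eqref{ID} is summable over $n$, so
\[
\sum_nd^2D_n^2\ls N^{-1}A+\Delta d^4/h .
\]
By \eqref{Ah}, the last term is $\ls N^4\Delta A$. Summing over $n$ completes the proof.
\end{proof}

\begin{lemma}\label{smallE}
For fixed $N$ we have $\mathcal E(t_\pm)=o(A)$ along a subsequence.
\end{lemma}

\begin{proof}
By \eqref{goodt} we have $D(t_\pm)\ls m$, where constants may now depend on $N$. Consider one of the completions, in units of $d$.

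By part 1 of Proposition~\ref{compare}, its end satisfies the root estimate of Theorem~\ref{static} with $q=3/2$. On that end, $r^2|\Ric|\ls mr^{-3/2}$. Since $m\to0$, Proposition~\ref{limits} shows that a subsequence converges to a Ricci-flat orbifold, possibly a flat cone. We take this as the root, and build the rest of the tree as in \S\ref{small}, choosing the outer radii of the necks to be at most $b$.

Propositions~\ref{outer} and~\ref{inner} give the required Ricci bounds on the compact parts and on the joined ends, with $\mu=1/8$. Theorem~\ref{static} therefore gives $E=o(m)$ in units of $d$. In the original units,
\[
\mathcal E(t_\pm)=o(d^2m)=o\big(b^2\sqrt{A/h}\big).
\]
This is $o(A)$ by \eqref{Ah}.
\end{proof}

Now choose $N$ so that $CN^{-1}\leq\frac12$ in Lemma~\ref{increase}, and let $j\to\infty$. Lemmas~\ref{increase} and~\ref{smallE} give $A\leq\frac12A+o(A)$. Since $A>0$, this is impossible, and Theorem~\ref{main} is proved. \qed

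\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{corS}]
After normalising $\alpha=1$, the sectional curvature of $Y$ is at most $\frac14$. The last term of \eqref{bochner} is then at most $\frac12|d\phi|^4$, which is at most $2|P|^2$. By the maximum principle $|d\phi|$ is bounded. So an upper bound for $S$ gives one for $R$, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corT}]
View $G$ as a map to $\mathrm{SL}(k,\R)/\mathrm{SO}(k)$, with the metric $\tr(G^{-1}dG)^2$. By the formulae of \cite{Lott}, the Ricci flow keeps the stated form and reduces to \eqref{flow} with $\alpha=\frac14$. Its scalar curvature is $S$.

The target is simply connected and non-positively curved, so the squared distance from a point is convex. By the maximum principle, $G$ stays in a fixed ball. The proof of Corollary~\ref{corS}, together with the remark after Theorem~\ref{main}, now gives the result.
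\end{proof}

\end{document}
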